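\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}

\title{Pointwise inner endomorphisms of split Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an endomorphism of a split Kac--Moody group of indecomposable infinite type is inner if it sends every element to a conjugate of itself. This holds over every field for simply connected groups and for quotients by the center, and for all root data when the field is not algebraic over a finite field. It settles the Kac--Moody case of a conjecture of Kunyavski\u\i. The proof works on the twin building and does not use the classification of automorphisms.
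\end{abstract}

\tableofcontents

\section{Introduction}

An endomorphism $\varphi$ of a group $G$ is \emph{pointwise inner} if $\varphi(g)$ is conjugate to $g$ for all $g\in G$. Following \cite{Kun}, we call $G$ \emph{Sha-rigid} if every such endomorphism is an inner automorphism. This local-global principle goes back to Burnside, who found finite groups violating it. It holds for finite simple groups \cite{FS} and for acylindrically hyperbolic groups without nontrivial finite normal subgroups \cite{AMS}. Kunyavski\u\i\ conjectured it for several families of groups of Lie type, and Chevalley groups over local rings are studied in \cite{BK}. The last family on his list consists of the split Kac--Moody groups over sufficiently large fields \cite[Conjecture 2.16(vi)]{Kun}. We prove this case.

Let $A$ be an indecomposable generalized Cartan matrix which is not of finite type, $\mathcal{D}$ a Kac--Moody root datum for $A$, and $k$ a field. We do not assume that $A$ is symmetrizable. Let $G$ be the group $\mathfrak{G}_\mathcal{D}(k)$ of Tits \cite{Tits}, or more generally a central quotient of a subgroup containing all root subgroups (Section \ref{ssec:prelim}). We write $G^\dagger\subset G$ for the subgroup generated by the root subgroups. Our main result allows the conjugating elements to lie outside $G^\dagger$:

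\begin{theorem}[Section \ref{ssec:end}]\label{main1}
    Let $k$ be any field, and let $\varphi\colon G^\dagger\to G$ be a homomorphism such that $\varphi(g)$ is $G$-conjugate to $g$ for all $g\in G^\dagger$. Then there exists $h\in G$ such that $\varphi(g)=hgh^{-1}$ for all $g\in G^\dagger$.
\end{theorem}

Let us compare this with earlier work. The automorphisms of Kac--Moody groups over fields with at least four elements are described in \cite{CM} and \cite{Cap}, and \cite{Kun} proposes to check that each outer type moves a conjugacy class. Two points lie outside this plan. First, an injective endomorphism need not be surjective, as the substitution $t\mapsto t^2$ on $\SL_n(k[t,t^{-1}])$ shows. Second, for Chevalley groups one detects diagram and field automorphisms on a maximal torus, and this can fail when the Weyl group is infinite. For example, the rotations of the Dynkin diagram of $\SL_n(k[t,t^{-1}])$ fix every class which meets the diagonal subgroup of $\SL_n(k)$. The theorem of \cite{AMS} does not apply either, since many Kac--Moody groups are simple modulo the center \cite{CR}.

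Our starting point is that a regular unipotent element fixes exactly one chamber of the positive building, which is a property of its conjugacy class. Together with an estimate of translation lengths, this forces $\varphi$ to respect the root subgroups up to conjugation.

We then pass from $G^\dagger$ to $G$. Let $Z$ be the center of $G$.

\begin{theorem}[Section \ref{sec:extension}]\label{main2}
    The group $G$ is Sha-rigid in each of the following cases:
    \begin{enumerate}
        \item $k$ is arbitrary, and $G=G^\dagger Z$ or $G^\dagger\cap Z=1$.
        \item $k$ is not algebraic over a finite field, and $G=\mathfrak{G}_\mathcal{D}(k)$ for an arbitrary root datum $\mathcal{D}$.
    \end{enumerate}
\end{theorem}

Case (2) is the conjecture, with an explicit meaning of ``sufficiently large''. Case (1) removes the condition on the field for the simply connected groups and for all quotients by the center. In particular it covers the simple groups of \cite{CR}. When $k$ is algebraic over a finite field and (1) does not apply, we only show that a pointwise inner endomorphism is inner up to a homomorphism $G/G^\dagger Z\to G^\dagger\cap Z$.

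The paper is organized as follows. Section \ref{sec:KM} recalls the twin building and introduces regular unipotent elements. In Section \ref{sec:reductions} we reduce Theorem \ref{main1} to homomorphisms given by a permutation of the simple roots, endomorphisms of $k$, and scalars. These data are eliminated in Section \ref{sec:rigidity}. Section \ref{sec:extension} deduces Theorem \ref{main2}. A boundedness criterion for actions on CAT(0) spaces is proved in Appendix \ref{app:contracting}.

\subsection*{Notation}

We write $A=(a_{ij})_{i,j\in I}$, where $I$ is finite and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The Weyl group $W=\langle s_i\mid i\in I\rangle$ is an infinite irreducible Coxeter group, with length function $\ell$. We say that $W$ is \emph{Euclidean} if its Coxeter diagram is affine. This happens exactly when $|I|=2$ or $A$ is of affine type. A subset $J\subset I$ is \emph{spherical} if $W_J=\langle s_j\mid j\in J\rangle$ is finite, and then $w_J$ is the longest element of $W_J$. For an isometry $\gamma$ of a metric space we put $|\gamma|=\lim_n d(x,\gamma^nx)/n$. This number is invariant under conjugation and is at most $d(y,\gamma y)$ for every point $y$.

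\section{Kac--Moody groups and their unipotent elements}\label{sec:KM}

In this section we list the standard facts which we use. We then record some properties of unipotent elements that depend only on the conjugacy class.

\subsection{Preliminaries}\label{ssec:prelim}

Our references are \cite{Tits}, \cite{Rem}, \cite[Chapter 7]{Mar} and \cite{AB}. The datum $\mathcal{D}$ consists of a lattice $\Lambda$ with dual $Y$ and of elements $\overline{\alpha}_i\in\Lambda$, $\overline{\alpha}_i^\vee\in Y$ with $\langle\overline{\alpha}_j,\overline{\alpha}_i^\vee\rangle=a_{ij}$. The group $\mathfrak{G}_\mathcal{D}(k)$ is generated by the torus $Y\otimes k^\times$ and by root subgroups $U_\alpha\cong k$ indexed by the real roots. The common kernel of the $\overline{\alpha}_i$ on the torus is central. Throughout, $G=G_1/Z_1$, where $G_1\subset\mathfrak{G}_\mathcal{D}(k)$ is a subgroup containing all $U_\alpha$ and $Z_1\subset G_1$ is a subgroup of this common kernel.

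Let $T\subset G$ be the image of $G_1\cap(Y\otimes k^\times)$. It acts on each $U_\alpha$ by a character, also denoted by $\alpha$. The subgroup $G^\dagger$ is normal, and $G=G^\dagger T$. For each $i$ there is a surjection $\SL_2(k)\to G_i=\langle U_{\alpha_i},U_{-\alpha_i}\rangle$. We write $x_i(a)\in U_{\alpha_i}$ and $y_i(a)\in U_{-\alpha_i}$ for the images of the elementary matrices, and put
\[
    n_i(a)=x_i(a)y_i(-a^{-1})x_i(a),\qquad t_i(a)=n_i(a)n_i(1)^{-1}=\overline{\alpha}_i^\vee(a).
\]
Let $U_\pm$ be generated by the positive and the negative root subgroups, respectively. Put $B_\pm=T\ltimes U_\pm$ and $N=\langle T,n_i(1)\mid i\in I\rangle$. Then $N/T=W$ and $B_+\cap B_-=T$, and we have the refined Bruhat decomposition
\begin{equation}\label{eq:bruhat}
    G=\coprod_{n\in N}U_+nU_+.
\end{equation}

The sets $X_\pm=G/B_\pm$ are the sets of chambers of a thick twin building, with base chambers $c_\pm$, on which $G^\dagger$ acts strongly transitively. The Weyl distance is denoted by $\delta$. The codistance is given by $\delta^\ast(gc_-,hc_+)=w$ for $g^{-1}h\in B_-wB_+$. The group $U_+$ is transitive on the chambers at codistance $1$ from $c_+$. We need the following facts, which also hold with the signs exchanged.

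\begin{enumerate}[label=(F\arabic*)]
    \item\label{F:twin} Let $c\in X_-$. On an $i$-panel of $X_+$, the function $\delta^\ast(c,\cdot)$ takes two values $w$ and $ws_i$, and the longer one is taken exactly once. In the other variable, the two values have the form $w$ and $s_iw$.
    \item\label{F:levi} Let $J$ be spherical and let $P_J\subset G$ be the stabilizer of the $J$-residue of $c_+$. This residue is the building of a split adjoint semisimple $k$-group $\mathbf{L}_J$, and $P_J$ acts on it through a homomorphism $P_J\to\mathbf{L}_J(k)$. The image of $U_+$ is the unipotent radical of the standard Borel subgroup, and $x_j(a)$ is sent to the corresponding simple root element for $j\in J$.
    \item\label{F:davis} The Davis realization $|X_+|$ is a complete CAT(0) space in which chambers are bounded. The stabilizer of a point is the stabilizer of the spherical residue formed by the chambers containing it. Hence a subgroup with a bounded orbit stabilizes a spherical residue.
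\end{enumerate}

In particular, $P_i=P_{\{i\}}$ acts on the $i$-panel $\Pi_i\cong\mathbb{P}^1(k)$ of $c_+$ through $\PGL_2(k)$, and $U_+$ acts by translations. This gives homomorphisms $\psi_i\colon U_+\to k$ with $\psi_i(x_i(a))=a$ and $\psi_i(x_j(a))=0$ for $j\neq i$. The kernel $U^i$ of $\psi_i$ is normal in $P_i$.

\subsection{Regular unipotent elements}

\begin{definition}
    An element of $G$ is \emph{unipotent} if it is conjugate to an element of $U_+$. An element $u\in U_+$ is \emph{regular} if $\psi_i(u)\neq0$ for all $i\in I$.
\end{definition}

We order $I$ and fix the regular element $u_0=\prod_{i\in I}x_i(1)$.

\begin{lemma}\label{lem:unip}
    \begin{enumerate}
        \item Let $t,t'\in T$. If an element of $tU_+$ is conjugate to an element of $t'U_+$, then $t'=w(t)$ for some $w\in W$. In particular, the unipotent elements of $B_+$ belong to $U_+$.
        \item Let $J$ be spherical. A unipotent element of $P_J$ has a unipotent image in $\mathbf{L}_J(k)$.
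    \end{enumerate}
\end{lemma}

\begin{proof}
    If a conjugating element lies in $U_+nU_+$, then $U_+ntU_+=U_+t'nU_+$, so $t'=ntn^{-1}$ by \eqref{eq:bruhat}. A unipotent element of $P_J$ fixes a chamber, and hence its projection to the $J$-residue of $c_+$. It is thus $P_J$-conjugate to an element of $B_+$, and (2) follows from (1).
\end{proof}

\begin{lemma}\label{lem:regular}
    An element $u\in U_+$ is regular if and only if $c_+$ is its only fixed chamber in $X_+$. In this case the following hold:
    \begin{enumerate}
        \item Every residue of $X_+$ stabilized by $u$ contains $c_+$. The fixed points of $u$ in $|X_+|$ lie in the closed chamber $c_+$, and $u$ fixes no point at infinity.
        \item If $huh^{-1}\in U_+$, then $h\in B_+$ and $huh^{-1}$ is regular.
        \item For spherical $J$, the image of $u$ lies in no Borel subgroup of $\mathbf{L}_J(\overline{k})$ other than the standard one.
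    \end{enumerate}
\end{lemma}

\begin{proof}
    If $u$ fixes two chambers, it fixes every minimal gallery between them. Hence $u$ has a fixed chamber other than $c_+$ if and only if it has one in some $\Pi_i$, that is, if and only if some $\psi_i(u)$ vanishes. The same argument in the building of $\mathbf{L}_J(\overline{k})$ gives (3). The projection of $c_+$ to a $u$-stable residue is fixed by $u$, so it equals $c_+$. Thus the fixed set of $u$ in $|X_+|$ lies in $c_+$. It is therefore bounded, whereas a fixed point at infinity would give a fixed ray. In (2), the element $huh^{-1}$ fixes $c_+$ and its only fixed chamber is $hc_+$.
\end{proof}

\section{Reductions}\label{sec:reductions}

In this section and the next, $\varphi\colon G^\dagger\to G$ is as in Theorem \ref{main1}. It is injective and its image lies in $G^\dagger$. We may replace it by $\Ad(h)\circ\varphi$ for any $h\in G$. Our aim here is the following:

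\begin{proposition}\label{prop:standard}
    After such a replacement, there exist a permutation $\pi$ of $I$, field endomorphisms $\sigma_i$ of $k$ and elements $b_i\in k^\times$ such that
    \[
        \varphi(x_i(a))=x_{\pi(i)}(b_i\sigma_i(a)),\qquad\varphi(y_i(a))=y_{\pi(i)}(b_i^{-1}\sigma_i(a)).
    \]
    Moreover, $s_i\mapsto s_{\pi(i)}$ extends to an automorphism $\pi$ of $W$, and $\varphi$ sends a lift of $w\in W$ in $N\cap G^\dagger$ to a lift of $\pi(w)$ in $N$.
\end{proposition}

\subsection{The image of \texorpdfstring{$U_+$}{U+}}

We begin with a lemma for affine matrices.

\begin{lemma}\label{lem:affine}
    Suppose that $A$ is of affine type and $|I|\geq3$. A finitely generated subgroup $H\subset G$ consisting of unipotent elements has bounded orbits on $|X_+|$.
\end{lemma}

\begin{proof}
    We first construct a linear representation of $G^\dagger$ which is available in every characteristic. Let $\mathfrak{l}$ be the derived complex Kac--Moody algebra of $A$ modulo its center, with Chevalley generators $e_i,f_i$. It is a possibly twisted loop algebra \cite[Chapters 7 and 8]{Kac}. Hence there is a linear bijection $z$ of $\mathfrak{l}$ which commutes with the adjoint action and raises degrees by a positive multiple $\nu$ of the null root. Replacing $z$ by a power, we may assume that $\alpha_i+\nu=w_i\alpha_i$ with $w_i\in W$ for every $i$.

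    Let $M\subset\mathfrak{l}$ be the submodule generated by the $e_i$ under the $\Z$-form of the enveloping algebra defined in \cite{Tits}. It is graded, its components are finitely generated abelian groups, and it is stable under the standard lifts $\widetilde{w}$ of elements of $W$. Write $ze_i=\lambda_i\widetilde{w}_ie_i$ with $\lambda_i\in\C^\times$, so that $z^me_i=\lambda_i^m\widetilde{w}_i^me_i$. If $a_{ij}<0$, then $\alpha_i+\alpha_j$ is a real root and
    \[
        0\neq[e_i,e_j]=[z^me_i,z^{-m}e_j]\in(\lambda_i/\lambda_j)^mM_{\alpha_i+\alpha_j}\qquad\text{for all }m\in\Z.
    \]
    Since $M_{\alpha_i+\alpha_j}\cong\Z$, we get $\lambda_i=\pm\lambda_j$. After rescaling $z$, all $\lambda_i$ are $\pm1$, and then $zM=M$. Thus $M_k=M\otimes k$ is free of finite rank over $k[z,z^{-1}]$.

    The defining relations of $\mathfrak{G}_\mathcal{D}(k)$ hold on $M_k$, because they amount to identities between Laurent polynomials over $\Z$ which hold over $\C$. So $G$ acts on $M_k$, and $G^\dagger$ acts $k[z,z^{-1}]$-linearly. The group $U_+$ preserves the $k[z]$-lattices $M_k^{\geq r}$ spanned by the components of height at least $r$. As $G=G^\dagger T$, each element of $H$ is $G^\dagger$-conjugate into $U_+$. Its eigenvalues over $K=k((z))$ are therefore integral.

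    It follows that $H$ has a bounded image in $\mathrm{GL}(M_k\otimes_{k[z,z^{-1}]}K)$. We recall the argument, cf.\ \cite{Par}. Over $\overline{K}$, put $H$ in block triangular form with irreducible diagonal blocks. In each block, $H$ spans the matrix algebra and has integral traces. So it is bounded there and preserves an ultrametric norm. Rescaling these norms, we can arrange that the finitely many generators of $H$ and their inverses have operator norm at most $1$.

    Hence there is $r_0$ such that $hM_k^{\geq r}\subset M_k^{\geq r-r_0}$ for all $h\in H$ and all $r$. If $h\in U_+nU_+$, then $n$ has the same property. Applying it to the components of degree $\pm\alpha_i$, we see that the heights of the roots $w\alpha_i$ are bounded, where $w$ is the image of $n$ in $W$. Thus $H$ meets only finitely many Bruhat cells.
\end{proof}

\begin{proposition}\label{prop:chamber}
    The group $\varphi(U_+)$ fixes a unique chamber of $X_+$. If this chamber is $c_+$, then $\varphi(U_+)\subset U_+$. The same holds for the negative sign.
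\end{proposition}

\begin{proof}
    We may assume that $\varphi(u_0)=u_0$. We first show that $H=\varphi(U_+)$ has bounded orbits on $|X_+|$.

    Suppose that $W$ is Euclidean, and let $h\in H$. All elements of $\langle u_0,h\rangle$ are unipotent, so this group has a fixed point. For $|I|\geq3$ this follows from Lemma \ref{lem:affine}. For $|I|=2$ the building is a tree, and a finitely generated group of elliptic automorphisms of a tree has a fixed point \cite[I.6.5]{Ser}. The fixed point lies in the chamber $c_+$ by Lemma \ref{lem:regular}. Hence $hc_+$ meets $c_+$, and $H$ has bounded orbits.

    Suppose that $W$ is not Euclidean. By \cite[Section 5]{CF}, a Weyl-transitive group of automorphisms of an irreducible building which is neither spherical nor affine contains a contracting isometry. Local finiteness is not required. Thus $G^\dagger$ contains one, and so does $\Gamma=\varphi(G^\dagger)$. The group $\Gamma$ fixes no point at infinity, because it contains $u_0$. For a point $x$ of $c_+$ we have
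    \[
        |\varphi(g)\varphi(u)|=|gu|\leq d(x,gx),\qquad g\in G^\dagger,\ u\in U_+.
    \]
    So Proposition \ref{prop:bounded} shows that $H$ has bounded orbits.

    By \ref{F:davis} and Lemma \ref{lem:regular}(1), we have $H\subset P_J$ for a spherical $J$. By Lemma \ref{lem:unip}, the image of $H$ in $\mathbf{L}_J(\overline{k})$ consists of unipotent elements. It therefore lies in a Borel subgroup \cite[30.4]{Hum}, which is the standard one by Lemma \ref{lem:regular}(3). Hence $H\subset B_+$, and then $H\subset U_+$. Uniqueness holds because $u_0\in H$. The negative sign is symmetric.
\end{proof}

\subsection{Reduction to standard homomorphisms}

We now assume that $\varphi(U_+)\subset U_+$, so that $\varphi(u_0)$ is regular. Put $Q_i=\langle U_+,U_{-\alpha_i}\rangle\subset P_i\cap G^\dagger$.

\begin{lemma}\label{lem:panels}
    There is a permutation $\pi$ of $I$ such that, for every $i$, the group $\varphi(Q_i)$ lies in $P_{\pi(i)}$ but not in $B_+$, and $\psi_{\pi(i)}(\varphi(x_i(1)))\neq0$.
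\end{lemma}

\begin{proof}
    The group $Q_i\cap B_+$ normalizes $U_+$, so its image fixes $c_+$ by the uniqueness in Proposition \ref{prop:chamber}. Since $Q_i$ is doubly transitive on $\Pi_i$, it is the union of two double cosets of $Q_i\cap B_+$. Hence the orbit $\varphi(Q_i)c_+$ is bounded. By \ref{F:davis} and Lemma \ref{lem:regular}(1), we have $\varphi(Q_i)\subset P_{J_i}$ for a spherical $J_i$, which we choose minimal.

    The set $J_i$ is not empty. Otherwise $\varphi(G_i)$ would be generated by unipotent elements of $B_+$, so it would lie in $U_+$, and all elements of $G_i$ would be unipotent. By Lemma \ref{lem:unip}(2), this is false for the image of a matrix in $\SL_2(k)$ whose trace is not $\pm2$.

    Let $V$ be the image of $\varphi(U^i)$ in $\mathbf{L}_{J_i}(\overline{k})$. It is a unipotent subgroup normalized by the image of $\varphi(Q_i)$. Suppose that $V\neq1$. By the theorem of Borel and Tits \cite[30.3]{Hum}, the normalizer of $V$ lies in a proper parabolic subgroup. This parabolic subgroup contains the image of $\varphi(u_0)$, so it is standard by Lemma \ref{lem:regular}(3). This contradicts the minimality of $J_i$. Hence $V=1$.

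    Let $j\in J_i$. We have just seen that $\psi_j\circ\varphi$ vanishes on $U^i$, which contains $x_{i'}(1)$ for all $i'\neq i$. It does not vanish on $u_0$. So $i$ is the unique index with $\psi_j(\varphi(x_i(1)))\neq0$. The sets $J_i\subset I$, $i\in I$, are therefore pairwise disjoint and nonempty, and each of them must have exactly one element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
    Let $c\in X_-$ be the chamber fixed by $\varphi(U_-)$, and put $w=\delta^\ast(c,c_+)$. By Lemma \ref{lem:panels}, some element of $\varphi(U_{-\alpha_i})$ sends $c_+$ to another chamber of $\Pi_{\pi(i)}$. It fixes $c$, so $\delta^\ast(c,\cdot)$ takes the value $w$ twice on this panel. By \ref{F:twin} we get $\ell(ws_{\pi(i)})>\ell(w)$ for all $i$, that is, $w=1$. After conjugating by an element of $U_+$, we have $c=c_-$ and $\varphi(U_\pm)\subset U_\pm$.

    Now $\varphi(U_{-\alpha_i})\subset U_-\cap P_{\pi(i)}=U_{-\alpha_{\pi(i)}}$. By symmetry, $\varphi(U_{\alpha_i})$ lies in a simple root subgroup. This subgroup is $U_{\alpha_{\pi(i)}}$ by the last assertion of Lemma \ref{lem:panels}. Put $j=\pi(i)$ and write
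    \[
        \varphi(x_i(a))=x_j(b\sigma(a)),\qquad\varphi(y_i(a))=y_j(\tau(a)),
    \]
    where $\sigma,\tau$ are additive and injective and $\sigma(1)=1$. The element $\varphi(n_i(a))$ conjugates a nontrivial subgroup of $U_{\alpha_j}$ into $U_{-\alpha_j}$. A computation on $\mathbb{P}^1(k)$ shows that this forces $b\sigma(a)\tau(a^{-1})=1$, so that $\varphi(n_i(a))=n_j(b\sigma(a))$. Applying $\varphi$ to $y_i(-a)=n_i(1)x_i(a)n_i(1)^{-1}$, we get $\tau=b^{-1}\sigma$. Hence $\sigma(a^{-1})=\sigma(a)^{-1}$. Hua's identity
    \[
        a^2a'=a-\bigl(a^{-1}+(a'^{-1}-a)^{-1}\bigr)^{-1},\qquad aa'\neq0,1,
    \]
    then gives $\sigma(a^2a')=\sigma(a)^2\sigma(a')$ for all $a,a'$. In particular $\sigma(a^2)=\sigma(a)^2$, and $\sigma$ is multiplicative by polarization if $\operatorname{char}k\neq2$. In characteristic two we use $\sigma(aa')^2=\sigma(a^2a'^2)=\sigma(a)^2\sigma(a')^2$ instead.

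    Finally, $T\cap G^\dagger$ normalizes $U_+$ and $U_-$, so its image fixes $c_+$ and $c_-$ and lies in $T$. Thus $\varphi$ maps $N\cap G^\dagger$ to $N$ and induces an endomorphism of $W$ which permutes the generators by $\pi$. It has finite order, so it is an automorphism.
\end{proof}

\section{Proof of the rigidity}\label{sec:rigidity}

We assume from now on that $\varphi$ has the form given in Proposition \ref{prop:standard}. We treat $\pi$, the $\sigma_i$ and the $b_i$ in turn.

\subsection{Diagram automorphisms}

\begin{proposition}\label{prop:diagram}
    The permutation $\pi$ is trivial.
\end{proposition}

The Euclidean case needs a lemma. Suppose that $W$ is Euclidean, let $o\in I$ be a special vertex of its diagram, and put $J=I\setminus\{o\}$. Let ${}^JW$ be the set of minimal representatives of $W_J\backslash W$. Then $\mathcal{C}_o=\{vc_+\mid v\in{}^JW\}$ is a sector in the apartment $\Sigma=Wc_+$, and its tip has type $o$. Let $\rho\colon X_+\to\Sigma$ be the retraction centered at the chamber at infinity of $\mathcal{C}_o$ \cite[Section 11.7]{AB}. Thus $\rho(c)=vc_+$ means that $\delta(ec_+,c)=e^{-1}v$ whenever $ec_+$ is deep enough in $\mathcal{C}_o$. We write $\Fix(g)$ for the set of chambers of $X_+$ fixed by $g$.

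\begin{lemma}\label{lem:sector}
    Let $u=\prod_{j\in J}x_j(a_j)$, in any order and with all $a_j\neq0$. Then $\mathcal{C}_o\subset\Fix(u)$ and $\rho(\Fix(u))=\mathcal{C}_o$.
\end{lemma}

\begin{proof}
    The inclusion holds because $v^{-1}\alpha_j>0$ for $v\in{}^JW$ and $j\in J$. Put $c_J=w_Jc_-$. The conjugate of $u$ by a lift of $w_J$ is a product of nontrivial elements of the groups $U_{-\alpha_j}$, one for each $j\in J$. So, for $j\in J$, the chamber $c_J$ is the unique fixed chamber of $u$ in its $j$-panel.

    We claim that $\delta^\ast(c_J,c)=w_Jv$ whenever $\rho(c)=vc_+$ with $v\in{}^JW$. Choose $ec_+$ so deep in $\mathcal{C}_o$ that $\delta(ec_+,c)=e^{-1}v$ and that every wall separating $c_+$ from $vc_+$ also separates $c_+$ from $ec_+$. Then $\delta^\ast(c_J,ec_+)=w_Je$ and $\ell(w_Jv)=\ell(w_Je)-\ell(e^{-1}v)$. By \ref{F:twin}, the codistance from $c_J$ becomes shorter at each step of a minimal gallery from $ec_+$ to $c$. This proves the claim.

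    The set $\Fix(u)$ is gallery-connected. If the lemma fails, there are $i$-adjacent chambers $c,c'\in\Fix(u)$ with $\rho(c)=vc_+\in\mathcal{C}_o$ and $\rho(c')=vs_ic_+\notin\mathcal{C}_o$. Then $vs_i=s_jv$ for some $j\in J$, so $w_Jvs_i$ is shorter than $w_Jv$. The claim and \ref{F:twin} give $\delta^\ast(c_J,c')=w_Js_jv$. This element becomes longer when multiplied on the left by a suitable $s_{j'}$ with $j'\in J$. In the $j'$-panel of $c_J$, the unique chamber with the longer codistance from $c'$ is thus different from $c_J$. It is fixed by $u$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagram}]
    Suppose first that $W$ is Euclidean. Take $o$ and $J$ as above, put $u=\prod_{j\in J}x_j(1)$, and write $\varphi(u)=huh^{-1}$. Lemma \ref{lem:sector} also applies to $\varphi(u)$ and the special vertex $\pi(o)$. Hence the sector $\mathcal{C}'=h^{-1}\mathcal{C}_{\pi(o)}$ lies in $\Fix(u)$, and the corresponding retraction $\rho'$ onto $h^{-1}\Sigma$ satisfies $\rho'(\Fix(u))=\mathcal{C}'$.

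    Some apartment of the complete apartment system contains subsectors of both $\mathcal{C}_o$ and $\mathcal{C}'$. The map $\rho$ is an isometry on this apartment and sends both subsectors into $\mathcal{C}_o$. So the two sectors define the same chamber at infinity. It follows that $\rho\circ\rho'=\rho$ and that $\rho$ is a type-preserving isomorphism from $h^{-1}\Sigma$ to $\Sigma$. It maps $\mathcal{C}'=\rho'(\Fix(u))$ onto $\rho(\Fix(u))=\mathcal{C}_o$. Comparing the tips, we get $\pi(o)=o$. An automorphism of a connected affine Coxeter diagram which fixes all special vertices is trivial, by inspection of the list.

    Suppose next that $W$ is not Euclidean. Let $w\in W$ and take a lift $n\in N\cap G^\dagger$. Write $\varphi(n)=hnh^{-1}$ with $h\in B_+vB_+$. For each $m\geq1$, we compute the Bruhat cell of $hn^m=\varphi(n)^mh$ in two ways and obtain
    \[
        v_1w^m=\pi(w)^mv_2
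    \]
    for some $v_1,v_2$ below $v$ in the Bruhat order. Two exponents $m>m'$ give the same pair $(v_1,v_2)$, and then $v_1w^{m-m'}v_1^{-1}=\pi(w)^{m-m'}$. So $\pi$ is \emph{commensurating}: for every $w$, a nonzero power of $\pi(w)$ is conjugate to a nonzero power of $w$.

    By \cite{AMS}, a commensurating endomorphism of an acylindrically hyperbolic group without nontrivial finite normal subgroups is inner. The group $W$ is acylindrically hyperbolic, since it is not virtually cyclic and contains a rank one isometry of its Davis complex; see \cite[Section 4]{CF} and \cite[Section 8]{Osi}. The parabolic closure of a finite normal subgroup is finite and normal, hence trivial by irreducibility. Thus $\pi=\Ad(v_0)$ for some $v_0\in W$, and $v_0\alpha_i=\pm\alpha_{\pi(i)}$. The signs agree for adjacent indices, because the off-diagonal entries of $A$ are not positive. They are not all negative, because $W$ is infinite. Hence $v_0=1$.
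\end{proof}

\subsection{Field endomorphisms}

\begin{proposition}\label{prop:field}
    We have $\sigma_i=\id$ for all $i\in I$.
\end{proposition}

We will use the following remark. Two endomorphisms of an infinite field $k$ are equal if they agree on all $m$-th powers for some $m\geq1$. Indeed, we may assume that $m\neq0$ in $k$. If $b$ runs over $m+1$ distinct $m$-th powers, the expansions of $(a+b)^m$ form a Vandermonde system, which shows that $a$ lies in the subfield generated by the $m$-th powers.

Over algebraic extensions of finite fields we need two conjugacy invariants besides those coming from $T$.

\begin{lemma}\label{lem:elliptic}
    If $\F_q\subset k$ and $\F_{q^2}\not\subset k$, then every $\sigma_i$ is trivial on $\F_q$.
\end{lemma}

\begin{proof}
    Let $g,g'\in P_i$ be conjugate in $G$, and suppose that they have no fixed chamber in $\Pi_i$. We show that their images in $\PGL_2(k)$ are conjugate. Replacing them by $P_i$-conjugates, we may assume that $g'=ngn^{-1}$, where $n\in N$ lifts an element $w$ which is minimal in $\langle s_i\rangle w\langle s_i\rangle$. Then $g'$ stabilizes $\Pi_i$ and $n\Pi_i$, so the projection $n\Pi_i\to\Pi_i$ is not constant. Hence it is bijective and $w\alpha_i=\alpha_i$. Thus $n$ normalizes $G_i$ and acts on it as a diagonal element $t\in\PGL_2(k)$. The composite $\Pi_i\xrightarrow{n}n\Pi_i\to\Pi_i$ intertwines the action of $G_i$ with its twist by $t$, so it equals $t$. It also intertwines $g$ with $g'$, as required.

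    Let $\zeta\in\F_{q^2}^\times$ have order $q+1$, so that $\zeta\notin k$. Let $g\in G_i$ be the image of a matrix in $\SL_2(\F_q)$ with eigenvalues $\zeta^{\pm1}$, and put $g'=\varphi(g)$. Neither fixes a chamber of $\Pi_i$. The invariant $\operatorname{tr}^2/\det$ shows that $\sigma_i$ fixes $\zeta^2+\zeta^{-2}$. If this element were in a proper subfield of $\F_q$, the order $(q+1)/\gcd(2,q+1)$ of $\zeta^2$ would be at most $\sqrt{q}+1$. This is false for every prime power $q$ which is not a prime.
\end{proof}

\begin{lemma}\label{lem:cycle}
    If $i$ lies on a cycle of length at least three in the Dynkin diagram, then $\sigma_i=\id$.
\end{lemma}

\begin{proof}
    The group $U_+$ maps $T$-equivariantly to the units of the completed positive part of the enveloping algebra over $k$, with $x_j(a)\mapsto\exp(ae_j)$ \cite[Section 8.5]{Mar}. The coefficient of $e_j$ is $\psi_j$. If $a_{jj'}<0$, the component of degree $\alpha_j+\alpha_{j'}$ has the basis $e_je_{j'}$, $e_{j'}e_j$. Let $\psi_{jj'}$ be the coefficient of $e_je_{j'}$. For $h,u\in U_+$ we have
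    \[
        \psi_{jj'}(huh^{-1})=\psi_{jj'}(u)+\psi_j(h)\psi_{j'}(u)-\psi_j(u)\psi_{j'}(h).
    \]
    Let $i=i_1,i_2,\dots,i_m,i_{m+1}=i$ be the cycle. For regular $u$, put
    \[
        \kappa(u)=\sum_{r=1}^m\frac{\psi_{i_ri_{r+1}}(u)}{\psi_{i_r}(u)\psi_{i_{r+1}}(u)}.
    \]
    Conjugation by $U_+$ changes $\kappa$ by a telescoping sum, and rescaling the $e_j$ changes no term. So $\kappa$ is $B_+$-invariant. By Lemma \ref{lem:regular}(2), it agrees on regular elements which are conjugate in $G$. The regular element
    \[
        u=x_{i_1}(a)x_{i_2}(1)x_{i_1}(-a)x_{i_2}(-1)u_0
    \]
    satisfies $\kappa(u)=a+\kappa(u_0)$ and $\kappa(\varphi(u))=\sigma_i(a)+\kappa(u_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
    By Lemma \ref{lem:elliptic} we may assume that $k$ is infinite. Put $\sigma=\sigma_i$ and $\alpha=\alpha_i$, and let $a\in k^\times$. We have $\varphi(t_i(a))=t_i(\sigma(a))$. Lemma \ref{lem:unip}(1) gives a root $\beta\in W\alpha$, depending on $a$, such that
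    \begin{equation}\label{eq:torus}
        \sigma(a)^{\langle\gamma,\alpha^\vee\rangle}=a^{\langle\gamma,\beta^\vee\rangle}\qquad\text{for all real roots }\gamma.
    \end{equation}

    Suppose that $k$ is not algebraic over a finite field. The exponents on the two sides of \eqref{eq:torus} generate the same subgroup $r\Z$, with $r\in\{1,2\}$. So $\sigma(a)^r$ and $a^r$ generate the same cyclic group. If $a$ has infinite order, we get $\sigma(a)^2=a^{\pm2}$. Hence $k^\times$ is the union of the two subgroups $\{a\mid\sigma(a)^2=a^{\pm2}\}$ and of its torsion subgroup. The latter has infinite index, so it can be omitted by B.~H.~Neumann's lemma. Thus one of the first two subgroups is all of $k^\times$. We cannot have $\sigma(a)=\pm a^{-1}$ for all $a$, since the equations $\pm(a+1)^{-1}=\pm a^{-1}+1$ have only finitely many solutions. So $\sigma$ fixes all squares, and $\sigma=\id$.

    Suppose that $k$ is algebraic over a finite field and $A$ is symmetrizable. Then $\langle\alpha,\beta^\vee\rangle=\langle\beta,\alpha^\vee\rangle$, since $\alpha$ and $\beta$ have the same length. Call this integer $m$. By \eqref{eq:torus} we have $\sigma(a)^2=a^m$ and $\sigma(a)^m=a^2$, so $\sigma(\sigma(a))^2=a^2$. Hence $\sigma^2=\id$. Let $\F_q\subset k$. If $\F_{q^2}\subset k$, then $\sigma$ has order at most two on $\F_{q^2}$, so it fixes $\F_q$ pointwise. Otherwise the same follows from Lemma \ref{lem:elliptic}.

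    Suppose finally that $A$ is not symmetrizable. Then its diagram contains a cycle, so some $\sigma_i$ is trivial by Lemma \ref{lem:cycle}. Applying $\varphi$ to $t_i(a)x_j(1)t_i(a)^{-1}=x_j(a^{a_{ij}})$ gives $\sigma_i(a)^{a_{ij}}=\sigma_j(a)^{a_{ij}}$. Hence $\sigma_i=\sigma_j$ for adjacent $i$ and $j$, and all $\sigma_j$ are trivial.
\end{proof}

\subsection{Diagonal automorphisms}\label{ssec:end}

The scalars $b_i$ are detected by a unipotent class, as suggested for Chevalley groups in \cite{Kun}.

\begin{proof}[Proof of Theorem \ref{main1}]
    By Propositions \ref{prop:standard}, \ref{prop:diagram} and \ref{prop:field}, we may assume that $\varphi(x_i(a))=x_i(b_ia)$ and $\varphi(y_i(a))=y_i(b_i^{-1}a)$. Write $\varphi(u_0)=hu_0h^{-1}$. By Lemma \ref{lem:regular}(2), we have $h\in tU_+$ for some $t\in T$. Applying $\psi_i$ gives $b_i=\alpha_i(t)$. So $\varphi$ agrees with $\Ad(t)$ on the subgroups $U_{\pm\alpha_i}$, which generate $G^\dagger$.
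\end{proof}

\section{Extension to the whole group}\label{sec:extension}

We now prove Theorem \ref{main2}. An element which centralizes $G^\dagger$ fixes $c_+$ and $c_-$ by Lemma \ref{lem:regular} and its negative counterpart. Hence the centralizer of $G^\dagger$ is $\{t\in T\mid\alpha_i(t)=1\text{ for all }i\}$, and it coincides with the center $Z$.

Let $\varphi$ be a pointwise inner endomorphism of $G$. By Theorem \ref{main1}, we may assume that it is the identity on $G^\dagger$. Since $G^\dagger$ is normal, $\chi(g)=g^{-1}\varphi(g)$ centralizes $G^\dagger$. So $\chi$ is a homomorphism $G\to Z$. It is trivial on $G^\dagger$ and on $Z$. Its values are commutators, and these lie in $G^\dagger$ because $G/G^\dagger$ is abelian. We obtain
\[
    \varphi(g)=g\chi(g),\qquad\chi\colon G/G^\dagger Z\to G^\dagger\cap Z.
\]
This proves case (1). For case (2) we need the following:

\begin{lemma}\label{lem:weyl}
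    If $w\in W$ fixes all $\overline{\alpha}_i\in\Lambda$ and all $\overline{\alpha}_i^\vee\in Y$, then it acts trivially on $Y$.
\end{lemma}

\begin{proof}
    If $A$ is of indefinite type, some integral combination $y$ of the $\overline{\alpha}_i^\vee$ satisfies $\langle\overline{\alpha}_i,y\rangle<0$ for all $i$ \cite[Theorem 4.3]{Kac}. A real root is then positive if and only if it is negative on $y$. As $w$ fixes $y$, it preserves the positive roots, so $w=1$.

    Suppose that $A$ is of affine type and $w\neq1$. Since $w$ fixes the $\overline{\alpha}_i^\vee$, each $w\alpha_i-\alpha_i$ is a multiple of the null root. One of these multiples is nonzero, so the null root has image $0$ in $\Lambda$. Likewise the null coroot has image $0$ in $Y$. The pairing between the rational spans of the $\overline{\alpha}_i$ and of the $\overline{\alpha}_i^\vee$ is therefore nondegenerate. So $Y\otimes\Q$ is the direct sum of the latter span and of the common kernel of the $\overline{\alpha}_i$, and $w$ is trivial on both.
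\end{proof}

Let $G=\mathfrak{G}_\mathcal{D}(k)$, so that $T=Y\otimes k^\times$, and suppose that $k$ is not algebraic over a finite field. Then $k^\times\otimes\Q$ has infinite dimension. Fix a basis of $Y$. We call $t\in T$ \emph{generic} if its coordinates are linearly independent in $k^\times\otimes\Q$. Every element of $T$ is a quotient of two generic elements. As $G=G^\dagger T$, it suffices to prove that $\chi(t)=1$ for generic $t$.

Choose elements $a_i\in k^\times$, $i\in I$, which are linearly independent in $k^\times\otimes\Q$ modulo the span of the coordinates of $t$ and $\chi(t)$. Put $t'=t\prod_it_i(a_i)$. Then $\chi(t')=\chi(t)$, and Lemma \ref{lem:unip}(1) gives $w\in W$ with
\[
    w(t')=t'\chi(t).
\]
Comparing the contributions of the $a_i$, we find that $w$ fixes all $\overline{\alpha}_i^\vee$. Hence $w(t)=t\chi(t)$. Since $\chi(t)$ is central, the characters $w^{-1}\overline{\alpha}_i$ and $\overline{\alpha}_i$ agree on $t$. They are equal because $t$ is generic. Lemma \ref{lem:weyl} now gives $w(t)=t$, so $\chi(t)=1$. This completes the proof of Theorem \ref{main2}.

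\appendix
\section{Contracting isometries and bounded subgroups}\label{app:contracting}

Let $X$ be a complete CAT(0) space, not necessarily proper. A geodesic line $L\subset X$, with nearest point projection $p$, is \emph{contracting} if the projections of the balls disjoint from $L$ have uniformly bounded diameter. An isometry is \emph{contracting} if it is hyperbolic with a contracting axis. By \cite[Section 3]{BF}, a contracting line admits a constant $C>0$ with the following property. If $d(py,py')\geq C$, then the segment $[y,y']$ passes within distance $C$ of $py$ and of $py'$, and
\begin{equation}\label{eq:contract}
    d(y,y')\geq d(y,py)+d(py,py')+d(py',y')-C.
\end{equation}
In particular, if $py_n$ tends to an end of $L$, then $y_n$ tends to the same point at infinity.

\begin{proposition}\label{prop:bounded}
    Let $\Gamma$ act isometrically on $X$, with a contracting element and with no fixed point at infinity. Let $H\subset\Gamma$ be a subgroup such that $\sup_{h\in H}|\gamma h|<\infty$ for every $\gamma\in\Gamma$. Then $H$ has bounded orbits.
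\end{proposition}

The idea of correcting an element by one of finitely many others, so that its translation length approximates its displacement, comes from \cite{AMSo}. For contracting elements it is the extension lemma of \cite{Yang}. We include a proof because our actions are not proper.

\begin{lemma}\label{lem:extension}
    Let $g$ be an isometry with a contracting axis $L$, and let $x\in L$ and $R>0$. There exist $m\geq1$ and $D>0$ such that
    \[
        |g^mh|\geq d(x,hx)-D
    \]
    for every isometry $h$ for which $p(hx)$ and $p(h^{-1}x)$ are within distance $R$ of $x$.
\end{lemma}

\begin{proof}
    Choose $m$ with $m|g|\geq2R+2C$ and put $D=5R+4C$. We may assume that $\Delta=d(x,hx)>D$. Put $\gamma=g^mh$, $x_j=\gamma^jx$ and $x'_j=\gamma^jg^mx$, and let $p_j$ be the projection to $\gamma^jL$. Then $d(x'_j,x_{j+1})=\Delta$, and the assumption on $h$ says that
    \[
        d(p_jx_{j+1},x'_j)\leq R,\qquad d(p_{j+1}x'_j,x_{j+1})\leq R.
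    \]
    We show by induction that $d(p_jx_0,x_j)\leq R+C$. This is clear for $j=0$. If it holds for $j$, we can apply \eqref{eq:contract} to $\gamma^jL$ and the points $x_0,x_{j+1}$, and obtain
    \begin{equation}\label{eq:growth}
        d(x_0,x_{j+1})\geq d(x_0,x_j)+m|g|+\Delta-4R-3C>d(x_0,x'_j)+R+C.
    \end{equation}
    If $d(p_{j+1}x_0,p_{j+1}x'_j)\geq C$, then \eqref{eq:contract} gives
    \[
        d(x_0,x'_j)\geq d(x_0,p_{j+1}x'_j)-C\geq d(x_0,x_{j+1})-R-C,
    \]
    contrary to \eqref{eq:growth}. So the assertion holds for $j+1$. Summing the first inequality of \eqref{eq:growth} over $j$ gives $|\gamma|\geq\Delta-D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
    Let $g\in\Gamma$ have a contracting axis $L$ with ends $\xi^+$ and $\xi^-$.

    Suppose that both ends have infinite $\Gamma$-orbits. By Neumann's separation lemma, a finite set of points with infinite orbits can be moved off any given finite set. Hence $g$ has conjugates $g_1,g_2,g_3$ whose axes $L_1,L_2,L_3$ have six distinct ends. Fix $x\in X$. There is $R$ such that, for every $y\in X$, at most one of the three projections of $y$ is at distance more than $R$ from $x$. Otherwise some sequence of points would converge to two different ends. For $h\in H$, there is thus an index $r$ such that the projections of $hx$ and $h^{-1}x$ to $L_r$ are both within distance $R$ of $x$. Since projections are $1$-Lipschitz, we may enlarge $R$ and replace $x$ by a base point $z_r\in L_r$ chosen in advance. Lemma \ref{lem:extension} gives $d(z_r,hz_r)\leq|g_r^{m_r}h|+D_r$, with $m_r$ and $D_r$ independent of $h$. The right hand side is bounded by assumption.

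    Suppose now that $\Gamma\xi^+$ is finite, the case of $\xi^-$ being the same. Some power $g^m$ with $m\geq1$ fixes this orbit pointwise. Assume that it fixes a point $\eta\neq\xi^\pm$ at infinity, and let $y(t)$ be a ray towards $\eta$. The projections $py(t)$ are bounded. After replacing $m$ by a large multiple, \eqref{eq:contract} shows that $d(y(t),g^my(t))\to\infty$, which is impossible for asymptotic rays. As $\Gamma$ does not fix $\xi^+$, we conclude that $\Gamma\xi^+=\{\xi^+,\xi^-\}$. So $\Gamma$ preserves the union $\R\times X'$ of the lines parallel to $L$, and $X'$ is bounded by \eqref{eq:contract}. An element $h\in H$ which fixes $\xi^+$ translates the factor $\R$ by at most $|h|$, and $\sup_{h\in H}|h|<\infty$. These elements form a subgroup of index at most two in $H$, so $H$ has bounded orbits.
\end{proof}

\end{document}
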